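\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\pfrak}{\mathfrak{p}}
\newcommand{\Aut}{\mathrm{Aut}}

\begin{document}
\title{Five quantifiers for Diophantine sets over function fields of characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a function field of characteristic zero, for instance $\C(t)$. We prove that every Diophantine set over $K$ can be defined with five quantifiers, and that a formula with $n$ blocks of quantifiers is equivalent over $K$ to one with $n+7$ quantifiers. In particular, five quantifiers separate the orbits of $\Aut(\C)$ on tuples of rational functions. The main tool is an analogue of G\"odel's $\beta$-function made from classes modulo prime-th powers. Over an algebraically closed constant field, it also shows that the finite subsets of $K$ are uniformly definable exactly when the set of perfect powers is definable.
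\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{DPR,Matiyasevich}, a set of tuples of integers is Diophantine if and only if it is listable. One consequence is that a fixed number of quantifiers suffices to define every Diophantine set, however many unknowns its original equations have.

This DPRM property has just been extended to function fields over finite fields. Pasten and Vidaux \cite{PastenVidaux} prove it for global function fields with constant field $\F_q$, $q\equiv 3\bmod 4$. Fehm \cite{Fehm} treats $\F_q(t)$ for all $q$ and records the resulting bound on quantifiers. Both arguments pass through a Diophantine definition of the polynomial ring. That route is closed over the complex numbers, because Koll\'ar \cite{Kollar} proved that $\C[t]$ is not Diophantine in $\C(t)$. Our purpose is to show that the number of quantifiers can be bounded nevertheless, if one of them is allowed to be universal.

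Throughout, $K$ is a function field in one variable, of genus $g$, whose field of constants $k$ has characteristic zero. Every finitely generated transcendental extension of a field of characteristic zero is of this form. We fix $t\in K\setminus k$. Formulas are in the language of rings with parameters from $K$. A subset of $K^m$ is \emph{Diophantine} if it is a projection of the solution set of a finite system of polynomial equations over $K$. Our main results are the following.

\begin{theorem}\label{ThmA}
For every Diophantine set $S\subseteq K^m$ there is a quantifier-free formula $\theta$ such that
$$
S=\{a\in K^m:\ K\models \exists b\,\forall z\,\exists x\,\exists y\,\exists w\ \theta(a,b,z,x,y,w)\}.
$$
One can compute $\theta$ from $g$ and equations for $S$. Its only parameters are $t$ and the coefficients of these equations.
\end{theorem}

\begin{theorem}\label{ThmB}
A prenex formula with $n$ blocks of quantifiers, of any lengths, is equivalent over $K$ to a prenex formula with $n+7$ quantifiers.
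\end{theorem}

Let $\Aut(\C)$ act on $\C(t)$ through the coefficients. Any set defined with the single parameter $t$ is invariant. Once countable unions and intersections are allowed, Theorem \ref{ThmA} gives a converse.

\begin{theorem}\label{ThmC}
A subset of $\C(t)^m$ is invariant under $\Aut(\C)$ if and only if it is a countable union of countable intersections of sets defined by $\exists\forall\exists\exists\exists$-formulas with parameter $t$. The ring $\C[t]$ is an increasing union of sets defined by such formulas.
\end{theorem}

The degrees of the polynomials in these formulas are unbounded. The last result identifies what would be needed to replace them by a single formula. A \emph{perfect power} is an element $s^e$ with $s\in K$ and $e\ge2$, and $K^e$ will denote the set of $e$-th powers whenever the exponent is not a number of coordinates.

\begin{theorem}\label{ThmD}
Let $k$ be algebraically closed. The following are equivalent:
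\begin{itemize}
\item[(i)] The set of perfect powers is definable in $K$.
\item[(ii)] Some definable set of perfect powers contains $K^p$ for infinitely many primes $p$.
\item[(iii)] The finite subsets of $K$ are exactly the members of some definable family of sets.
\end{itemize}
If they hold, then $k[t]$ and $k(t)$ are definable in $K$.
\end{theorem}

All four theorems rest on one coding device. For a suitable polynomial $G$, a nonconstant $x\in K$ is determined by the class of $G(x)$ modulo $p$-th powers, for each large prime $p$. Classes at different primes can be prescribed independently. So a single element of $K$ stores a tuple of any length, and every entry can be read at the same cost.

Some comments on scope and on earlier work are in order.

\begin{itemize}

\item The central problems about $\C(t)$ are the decidability of its existential and first-order theories, and the first-order definability of $\C[t]$. We do not solve any of them. For their recent status see Dembner and Franklin \cite{DembnerFranklin}, who prove that $\C(t)$ has the strict order property.

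\item Theorem \ref{ThmA} reduces Hilbert's tenth problem over $K$ to the truth of sentences with five quantifiers. By \cite{Denef} and \cite{KimRoush}, such sentences are therefore undecidable over $\R(t)$ with parameter $t$, and over $\C(t_1,t_2)$ with parameters $t_1,t_2$.

\item The closest earlier work is on storing tuples. Cornelissen \cite{Cornelissen} gives polynomial injections $K\times K\to K$ for function fields, and Anscombe and Fehm \cite{AnscombeFehm} shorten quantifier blocks in characteristic $p$ by means of $p$-bases. An iterated injection packs a long tuple into one element, but unpacking it directly takes a number of quantifiers that grows with the length. Our coding avoids this growth.

\item Purely existential quantifier counts are studied by Daans, Dittmann and Fehm \cite{DDF}. Our prenex formulas contain a universal quantifier, so we claim no bound on the existential rank in their sense.

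\item Coding by the Chinese remainder theorem is G\"odel's idea \cite{Godel}. The uniqueness of decoding is a variant of Nevanlinna's five-value theorem \cite{Nevanlinna}; see \cite{AdamsStraus} for rational functions.

\end{itemize}

We leave open whether four quantifiers suffice in Theorem \ref{ThmA}.

\section{The coding predicate}\label{SecCode}

Put
$$
r=6g+9,\qquad G(X)=\prod_{j=1}^r (X-j)^j\in\Z[X].
$$
The multiplicities are distinct so that the order of vanishing of $G(x)$ at a point can reveal the value of $x$ there. This leads to the next proposition, whose proof is postponed to Section \ref{SecValues}.

\begin{proposition}\label{PropRigid}
Let $p>r$ be a prime and let $x,y\in K\setminus k$. If $G(x)/G(y)\in K^p$, then $x=y$.
\end{proposition}

List the primes greater than $r$, computably and without repetition, as $p(i,l)$ with $i\ge1$ and $l\in\{0,1,2\}$. For $i\ge1$ define a binary predicate on $K$ by
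$$
B_i(b,x):\qquad G(x+lt)\in b\cdot K^{p(i,l)}\quad\mbox{for each } l\in\{0,1,2\}.
$$
We read this as ``$x$ is the $i$-th entry of $b$''. Here $0$ counts as a power. Since $t\notin k$, at most one of $x$, $x+t$, $x+2t$ is constant. Moreover, $G$ vanishes only at constants. In particular, $B_i(b,x)$ implies $b\ne0$.

\begin{lemma}[Merging radicals]\label{LemmaMerge}
Let $q_1,\ldots,q_s$ be distinct primes. There is a quantifier-free formula $\mu(u_1,\ldots,u_s,w)$ without parameters such that $\exists w\,\mu$ holds if and only if $u_j\in K^{q_j}$ for every $j$.
\end{lemma}
\begin{proof}
Let $Q=q_1\cdots q_s$. Take for $\mu$ the disjunction, over all $I\subseteq\{1,\ldots,s\}$, of
$$
\bigwedge_{j\in I}u_j\ne0\ \wedge\ \bigwedge_{j\notin I}u_j=0\ \wedge\ w^Q=\prod_{j\in I}u_j^{Q/q_j}.
$$
If $u_j=w_j^{q_j}$ for all $j$, the product of the nonzero $w_j$ is a witness. Conversely, suppose that the disjunct for $I$ holds and let $j\in I$. In the group $K^\times/K^{\times q_j}$ the last equation says that $u_j^{Q/q_j}$ is trivial. As $Q/q_j$ is prime to $q_j$, so is $u_j$.
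\end{proof}

\begin{theorem}[Properties of the coding predicate]\label{ThmCode}
The predicates $B_i$ satisfy:
\begin{itemize}
\item[(B1)] For each $i$ and each $b\in K$, at most one $x\in K$ satisfies $B_i(b,x)$.
\item[(B2)] Given a finite set $I$ of indices and $x_i\in K$ for $i\in I$, there is $b\in K$ with $B_i(b,x_i)$ for all $i\in I$.
\item[(B3)] For distinct indices $i_1,\ldots,i_s$, the conjunction $\bigwedge_{j}B_{i_j}(b_j,x_j)$ is equivalent to a formula $\exists w\,\eta$, where $\eta$ is quantifier-free with parameter $t$.
\end{itemize}
\end{theorem}
\begin{proof}
Suppose that $B_i(b,x)$ and $B_i(b,y)$ hold. Among the three values of $l$ there is one for which both $x+lt$ and $y+lt$ are nonconstant. Then $G(x+lt)$ and $G(y+lt)$ are nonzero elements of $bK^{p(i,l)}$, so their quotient is a $p(i,l)$-th power. Proposition \ref{PropRigid} gives $x=y$, which is (B1).

For (B2), let $u_{i,l}=G(x_i+lt)$ if this is nonzero, and $u_{i,l}=1$ otherwise. Consider the primes $p(i,l)$ with $i\in I$. Choose an integer $e_{i,l}$ congruent to $1$ modulo $p(i,l)$ and to $0$ modulo each of the other primes, and put
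$$
b=\prod_{i\in I}\prod_{l=0}^2u_{i,l}^{e_{i,l}}.
$$
Then $u_{i,l}\in bK^{p(i,l)}$. This set also contains $0$, so it contains $G(x_i+lt)$ in both cases.

Finally, when $b\ne0$ the condition $u\in bK^p$ is equivalent to $ub^{p-1}\in K^p$. Thus the conjunction in (B3) says that all $b_j$ are nonzero and that $3s$ polynomial expressions are powers with pairwise distinct prime exponents. Lemma \ref{LemmaMerge} applies.
\end{proof}

\section{Bounding the quantifiers}\label{SecQuant}

The next lemma verifies a Diophantine condition on a tuple, part of which may be given in coded form.

\begin{lemma}[Verification]\label{LemmaVerify}
Let $N\ge0$ and let $S\subseteq K^{m+N}$ be Diophantine. There is a quantifier-free $\theta$ such that, for $a\in K^m$ and $c=(c_1,\ldots,c_N)\in K^N$, the following are equivalent:
\begin{itemize}
\item[(a)] There are $x_1,\ldots,x_N\in K$ with $B_i(c_i,x_i)$ for all $i$ and $(a,x_1,\ldots,x_N)\in S$.
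\item[(b)] $K\models\exists b\,\forall z\,\exists x\,\exists y\,\exists w\ \theta(a,c,b,z,x,y,w)$.
\end{itemize}
\end{lemma}
\begin{proof}
Start with equations for $S$. Introduce a new unknown for each coordinate of $a$, each coefficient and each intermediate result in the evaluation of the polynomials. We obtain a system in unknowns $X_1,\ldots,X_M$, with $M\ge N$, which has a solution beginning with $x_1,\ldots,x_N$ exactly when $(a,x_1,\ldots,x_N)\in S$. Its equations have the forms in the left column of
\begin{equation}\label{EqnGates}
\begin{array}{l|l}
\mbox{equation}&\mbox{parametrization}\\ \hline
X_i=X_i & X_i=x\\
X_i=\alpha & X_i=\alpha\\
X_i=X_j & (X_i,X_j)=(x,x)\\
X_i+X_j=X_h & (X_i,X_j,X_h)=(x,y,x+y)\\
X_iX_j=X_h & (X_i,X_j,X_h)=(x,y,xy)
\end{array}
\end{equation}
where $\alpha$ is $0$, a coefficient or a coordinate of $a$. By copying unknowns with the third row, we arrange that the indices $i,j,h$ in any one equation are distinct. We also include the equation $X_i=X_i$ for every $i\le M$.

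Number the equations $E_1,\ldots,E_L$. Let $I_\nu$ be the set of indices occurring in $E_\nu$. For $i\in I_\nu$, let $\tau_{\nu,i}$ be the term assigned to $X_i$ in \eqref{EqnGates}. As $x,y$ range over $K$, these terms run through precisely the solutions of $E_\nu$. Write $d_i=c_i$ for $i\le N$ and $d_i=b$ for $N<i\le M$. By (B3) there is a quantifier-free $\theta_\nu$ with
$$
\bigwedge_{i\in I_\nu}B_i(d_i,\tau_{\nu,i})\iff\exists w\,\theta_\nu .
$$
We claim that (a) is equivalent to
\begin{equation}\label{EqnDepth}
\exists b\ \bigwedge_{\nu=1}^L\exists x\,\exists y\,\exists w\ \theta_\nu .
\end{equation}
Given (a), extend $x_1,\ldots,x_N$ to a solution $x_1,\ldots,x_M$ of the system. By (B2) there is $b$ with $B_i(b,x_i)$ for $N<i\le M$, and this $b$ satisfies \eqref{EqnDepth}.

Conversely, let $b$ satisfy \eqref{EqnDepth}. The equations $X_i=X_i$ provide elements $x_i$ with $B_i(d_i,x_i)$ for all $i\le M$. For each $\nu$, the witnesses $x,y$ give a solution $(\tau_{\nu,i})_{i\in I_\nu}$ of $E_\nu$ with $B_i(d_i,\tau_{\nu,i})$. By (B1) we have $\tau_{\nu,i}=x_i$. Hence the single tuple $x_1,\ldots,x_M$ satisfies all the equations, and (a) follows.

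The integers $1,\ldots,L$ are distinct in $K$. So \eqref{EqnDepth} is equivalent to (b) for
$$
\theta:\qquad\bigwedge_{\nu=1}^L(z=\nu\rightarrow\theta_\nu).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
Apply Lemma \ref{LemmaVerify} with $N=0$. Each step of the construction is effective once $r$ is known, and the only parameter added is $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
Let the formula be $Q_1\bar x_1\cdots Q_n\bar x_n\,\varphi(a,x_1,\ldots,x_N)$. Here $\varphi$ is quantifier-free and $\bar x_j=(x_i)_{i\in J_j}$ for a partition $J_1,\ldots,J_n$ of $\{1,\ldots,N\}$. Call $b_j\in K$ \emph{valid} if it has an $i$-th entry for every $i\in J_j$. By (B1) and (B2), taking entries maps the valid elements onto the set of all values of $\bar x_j$.

We may therefore replace $Q_j\bar x_j$ by the quantifier $Q_jb_j$ restricted to valid elements. Moving the quantifiers to the front gives $Q_1b_1\cdots Q_nb_n\,\Psi$, where $\Psi$ is the disjunction of the following statements:
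\begin{itemize}
\item All $b_j$ are valid and their entries satisfy $\varphi$.
\item For each $j$ with $Q_j=\forall$ and each $i\in J_j$, the statement that $b_1,\ldots,b_{j-1}$ are valid and $b_j$ has no $i$-th entry.
\end{itemize}
We number the variables so that the sets $J_1,\ldots,J_n$ are consecutive intervals. Quantifier-free sets over a field are Diophantine. So Lemma \ref{LemmaVerify}, with $c_i=b_j$ for $i\in J_j$, expresses the first statement with the prefix $\exists b\,\forall z\,\exists x\,\exists y\,\exists w$. Taking for $S$ the whole space, it expresses the validity of $b_1,\ldots,b_{j-1}$ with the same prefix. By (B3), the absence of an $i$-th entry needs two universal quantifiers.

Hence there are quantifier-free $\theta_\nu$ and $\eta_\nu$, with $\eta_\nu$ identically true for the first statement, such that $\Psi$ is equivalent to
$$
\bigvee_{\nu=1}^L\Big(\exists b\,\forall z\,\exists x\,\exists y\,\exists w\ \theta_\nu\ \wedge\ \forall z\,\forall z'\ \eta_\nu\Big).
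$$
The variable $z'$ does not occur in $\theta_\nu$, and $b,x,y,w$ do not occur in $\eta_\nu$. So this is equivalent to
$$
\exists s\,\exists b\,\forall z\,\forall z'\,\exists x\,\exists y\,\exists w\ \bigvee_{\nu=1}^L(s=\nu\wedge\theta_\nu\wedge\eta_\nu),
$$
which has seven quantifiers.
\end{proof}

\section{Defining the invariant sets}\label{SecInvariant}

Here $K=\C(t)$. The curve $y^2=x^3+1$ has genus one, so all its $K$-points are constant. Its projection to the $x$-coordinate is a Diophantine definition of $\C$ with integer coefficients.

\begin{proof}[Proof of Theorem \ref{ThmC}]
Sets defined with parameter $t$ are invariant, and so are their unions and intersections.

For the converse, write each coordinate of $a\in K^m$ in lowest terms with monic denominator. Fix the degrees $d$ of all the numerators and denominators, allowing the numerator $0$. The possible coefficient vectors form a $\Q$-constructible subset $U_d$ of a complex affine space. The map $\rho_d:U_d\to K^m$ sending coefficients to the corresponding tuple is injective and commutes with $\Aut(\C)$. The images of the maps $\rho_d$ cover $K^m$.

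If $V\subseteq U_d$ is $\Q$-constructible, then $\rho_d(V)$ is Diophantine with coefficients in $\Z[t]$, because $\C$ is. By Theorem \ref{ThmA}, it has an $\exists\forall\exists\exists\exists$-definition with parameter $t$.

Two complex tuples are conjugate under $\Aut(\C)$ exactly when they satisfy the same polynomial equations over $\Q$. So $U_d$ has countably many orbits, and each is the intersection of the countably many $\Q$-constructible subsets of $U_d$ containing it. The injection $\rho_d$ preserves these intersections. As an invariant subset of $K^m$ is a countable union of orbits, the first assertion follows.

For the second, apply Theorem \ref{ThmA} to the Diophantine sets $\C+\C t+\cdots+\C t^e$ with $e\ge0$.
\end{proof}

\section{Defining the finite sets}\label{SecFinite}

In this section $k$ is algebraically closed. We regard elements of $K$ as functions on a smooth projective curve of genus $g$, and write $\deg x$ for the degree of the pole divisor of $x$. The field $k$ is defined by $\exists y\,(y^2=x^{2g+3}+1)$, since this curve has genus $g+1$ and so has no nonconstant $K$-point.

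The following count is standard; for $g=0$ it is \cite[Lemma 2.1]{Fehm}.

\begin{lemma}[Simple points]\label{LemmaSimple}
Let $x\in K\setminus k$ have degree $h$, and let $J\subseteq k$ be finite. There are at least $(|J|-4)h-4g+4$ points at which $x$ is unramified and takes a value in $J$.
\end{lemma}
\begin{proof}
The ramification indices $e_\pfrak$ of the points above $J$ add up to $|J|h$. A ramified point has $e_\pfrak\le2(e_\pfrak-1)$. By the Riemann--Hurwitz formula, the ramified points contribute at most $2(2h+2g-2)$ to the sum.
\end{proof}

Let $\Pi\subseteq K$ be a set of perfect powers containing $K^p$ for infinitely many primes $p$. For $b\in K^\times$ put
$$
Y(b)=\{y\in K\setminus k:\ G(y)/b\in\Pi,\mbox{ and } G(y)/b\notin K^\ell\mbox{ for every prime }\ell\le r\}.
$$
If $y\in Y(b)$, then $G(y)/b$ is a $p$-th power for some prime $p>r$. It is also nonconstant, because it is not a square.

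\begin{lemma}\label{LemmaFinite}
The sets $Y(b)$, for $b\in K^\times$, are exactly the finite subsets of $K\setminus k$.
\end{lemma}
\begin{proof}
We first show that $Y(b)$ is finite. Let $y\in Y(b)$, and let $p>r$ be a prime with $G(y)/b\in K^p$. At a point $\pfrak$ where $y$ is unramified with value $j\in\{1,\ldots,r\}$ we have
\begin{equation}\label{EqnCong}
v_\pfrak(b)\equiv v_\pfrak(G(y))=j\not\equiv0\pmod p .
\end{equation}
So all such points are zeros or poles of $b$, and Lemma \ref{LemmaSimple} bounds $\deg y$ in terms of $b$. This bounds the degree of the nonconstant $p$-th power $G(y)/b$, hence it bounds $p$. By Proposition \ref{PropRigid}, each $p$ accounts for at most one $y$.

Now let $y_1,\ldots,y_N\in K\setminus k$, with $N\ge0$. Choose distinct primes $p_1,\ldots,p_N>r$ with $K^{p_i}\subseteq\Pi$, and put $P=p_1\cdots p_N$. As in (B2), some product $b_0$ of powers of the $G(y_i)$ satisfies $G(y_i)/b_0\in K^{p_i}$ for all $i$. Fix a point $\infty$, and let $\Sigma$ consist of $\infty$ and all zeros and poles of the $G(y_i)$. Choose an integer
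$$
D>(r+1)(|\Sigma|+4g).
$$
By Riemann--Roch there is $f\in K$ with pole divisor $D\cdot\infty$. After subtracting a general constant, we may assume that $f$ has $D$ simple zeros, all outside $\Sigma$. Put $b=b_0f^P$. We claim that $Y(b)=\{y_1,\ldots,y_N\}$.

The element $G(y_i)/b$ lies in $K^{p_i}\subseteq\Pi$. It has valuation $-P$ at each zero of $f$, and no prime $\ell\le r$ divides $P$. Thus $y_i\in Y(b)$.

Conversely, let $y\in Y(b)$ have degree $h$, with $G(y)/b\in K^p$ for a prime $p>r$. If $p=p_i$, then $y=y_i$ by Proposition \ref{PropRigid}. Suppose instead that $p\nmid P$. Outside $\Sigma$ the valuation of $b$ is $0$ or $P$. So \eqref{EqnCong} can hold outside $\Sigma$ for at most one value of $j$. Applying Lemma \ref{LemmaSimple} to $r-1$ other values gives $(r-5)h-4g+4\le|\Sigma|$, whence $h\le|\Sigma|+4g$. On the other hand, at every zero of $f$ the valuation of $G(y)$ is congruent to $P$ modulo $p$, so it is nonzero. Since $G(y)$ has at most $(r+1)h$ distinct zeros and poles, we get $D\le(r+1)h$. This contradicts the choice of $D$.
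\end{proof}

\begin{lemma}[Reachability]\label{LemmaReach}
Assume (iii) of Theorem \ref{ThmD}. Then the reflexive transitive closure of any definable binary relation $R$ on $K$ is definable, uniformly in the parameters of $R$.
\end{lemma}
\begin{proof}
By (iii) we can quantify over finite sets. Consider the following condition on $(u,v)$: there is a finite set $A$ such that $v$ belongs to every finite set $C$ satisfying
$$
u\in C\quad\mbox{and}\quad\forall y\in C\ \forall y'\in A\ \big(R(y,y')\rightarrow y'\in C\big).
$$
If there is an $R$-path from $u$ to $v$, its set of vertices is a suitable $A$. Conversely, given $A$, let $C$ consist of $u$ and the elements of $A$ reachable from $u$. This set satisfies the displayed requirements, so $v$ is reachable from $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmD}]
Clearly (i) implies (ii). Assume (ii), so that the family $Y(b)$ is definable. Every finite subset of $K$ can be moved into $K\setminus k$ by adding an integer multiple of $t$. By Lemma \ref{LemmaFinite}, the sets $\{x:x+z\in Y(b)\}$, for $z\in K$ and $b\in K^\times$, are then exactly the finite subsets of $K$. This gives (iii).

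Assume (iii). An element is a perfect power if and only if, for some $s$, it is reachable from $s^2$ under $y\mapsto sy$. So Lemma \ref{LemmaReach} gives (i). Similarly, $k[t]$ is the set of elements reachable from $0$ under the relation $y'-ty\in k$. It is therefore definable, and so is its fraction field.
\end{proof}

\section{The value-sharing argument}\label{SecValues}

It remains to prove Proposition \ref{PropRigid}. From the preceding sections we use only Lemma \ref{LemmaSimple}.

\begin{proof}[Proof of Proposition \ref{PropRigid}]
In characteristic zero, extending the constants does not change the genus. So we may assume that $k$ is algebraically closed. The hypothesis is symmetric in $x$ and $y$, and we may also assume that $h=\deg x\ge\deg y$.

Let $A$ be the set of points where $x$ is unramified and takes a value in $\{1,\ldots,r\}$. Let $A'$ be the set of poles and ramification points of $y$. Lemma \ref{LemmaSimple} and the Riemann--Hurwitz formula give
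$$
|A|\ge(r-4)h-4g+4,\qquad |A'|\le h+(2h+2g-2).
$$
As $r=6g+9$ and $h\ge1$, we obtain
\begin{equation}\label{EqnMany}
|A\setminus A'|\ge(r-7)h-6g+6=2h+6g(h-1)+6>2h.
\end{equation}

Let $\pfrak\in A\setminus A'$ and put $j=x(\pfrak)$, so that $v_\pfrak(G(x))=j$. The function $y$ is regular and unramified at $\pfrak$. Hence $v_\pfrak(G(y))$ equals $l$ if $y(\pfrak)=l\in\{1,\ldots,r\}$, and it equals $0$ otherwise. Both valuations lie between $0$ and $r$, and by hypothesis they are congruent modulo $p>r$. They are therefore equal, which forces $y(\pfrak)=j$.

Thus $x-y$ vanishes on $A\setminus A'$. Its pole divisor has degree at most $2h$, so \eqref{EqnMany} shows that $x-y=0$.
\end{proof}

\section{Use of AI}

This paper was written by an AI model. Its proofs have not been refereed or formally verified.

\end{document}
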